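\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\HH{\mathbb{H}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}

\begin{document}

\title[Perturbation series for the Cornell and Mathieu eigenvalues]{The Stieltjes property of the perturbation series\\ for the Cornell and Mathieu eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every energy level of a hydrogen atom perturbed by $\lambda r^p$, $p>0$, continues analytically to the $\lambda$-plane cut along the negative axis, and that its perturbation series is of Stieltjes type. The diagonal Pad\'e approximants converge to the level if and only if $p\le 2$. This covers the Cornell potential and the planar hydrogen atom in a magnetic field. We also establish the Stieltjes property for the classical large-parameter expansion of the Mathieu characteristic values, which determines the signs of all its coefficients. The proofs combine a count of the complex zeros of eigenfunctions with a continuation theorem that needs no information about large eigenvalues.
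\end{abstract}

\maketitle

\section{Introduction}

Let $\nu\ge0$, $\lambda\ge 0$ and $W(r)=r^p$ with $p>0$. We consider the operator
\begin{equation}\label{H}
H(\lambda)=-\frac{\d^2}{\d r^2}+\frac{\nu^2-\frac14}{r^2}-\frac2r+\lambda W(r)
\end{equation}
in $L^2(0,\infty)$, with the Friedrichs boundary condition at the origin. For $\nu=\ell+\frac d2-1$, it describes the states of angular momentum $\ell$ of a perturbed hydrogen atom in $d\ge2$ dimensions. The case $d=3$, $p=1$ is the Cornell model of charmonium \cite{Eichten}, and the case $d=2$, $p=2$ is the planar Zeeman effect. We write $E_0(\lambda)<E_1(\lambda)<\cdots$ for the eigenvalues. Each has a Rayleigh--Schr\"odinger expansion
\begin{equation}\label{RS}
E_n(\lambda)\sim\sum_{j=0}^\infty e_j\lambda^j,\qquad e_0=-\left(n+\nu+\tfrac12\right)^{-2},
\end{equation}
as $\lambda\to0+$ (see Appendix \ref{AppA}). For the Cornell ground state it begins
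\[
-1+\tfrac32\lambda-\tfrac34\lambda^2+\tfrac{27}{16}\lambda^3-\tfrac{795}{128}\lambda^4+\cdots.
\]
We say that a series $\sum f_jz^j$ is \emph{of Stieltjes type} if $f_1,-f_2,f_3,\ldots$ are the moments of a positive measure on $[0,\infty)$ with infinite support. The diagonal Pad\'e approximants of such a series converge even when the series does not.

The first theorem of this kind for a divergent eigenvalue expansion is that of Loeffel, Martin, Simon and Wightman \cite{LM,LMSW,Simon70} on the oscillators with potential $x^2+\lambda x^{2m}$. The approximants converge to the eigenvalues for $m=2,3$, whereas Graffi and Grecchi \cite{GG} showed that they have the wrong limit for $m=4$. Grecchi and Martinez \cite{GM} proved Pad\'e summability for the imaginary cubic oscillator. Simon \cite[\S2]{Simon22} has pointed out how few problems are covered by such theorems.

For \eqref{H}, the evidence comes from computation. Vrscay \cite{Vrscay} and Vrscay and \v C\'i\v zek \cite{VC} calculated the Cornell series to high order and represented it by a Stieltjes continued fraction. For a relativistic analogue, Vrscay and Hamidian \cite{VH} observed Stieltjes behaviour for integer powers, and Pad\'e summability for $p=1,2$. The usual change of variable from the Coulomb problem to an oscillator does not reduce the matter to \cite{LMSW}, because it exchanges the roles of the energy and of a coupling constant. We know of no rigorous answer to the following question.

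\begin{problem}\label{P1}
Is \eqref{RS} of Stieltjes type for every level, and for which $p$ do its Pad\'e approximants converge to $E_n(\lambda)$?
\end{problem}

Our first aim is to answer it in full.

\begin{theorem}\label{T1}
For all $\nu\ge0$, $p>0$ and $n\ge0$, the series \eqref{RS} is of Stieltjes type. For $\lambda>0$, the error after any positive number of terms has the sign of the first omitted term and a smaller modulus. The diagonal Pad\'e approximants converge to the function $E_n$ on $(0,\infty)$ if and only if $p\le2$.
\end{theorem}

The second expansion we study belongs to Mathieu's equation $v''+(a-2h^2\cos2\theta)v=0$. With $\kappa=2n+1$, the characteristic values $a_n(h^2)$ and $b_{n+1}(h^2)$ share, as $h\to+\infty$, the expansion
\begin{equation}\label{Ince}
-2h^2+2\kappa h-\sum_{j=0}^\infty\frac{m_j}{(2h)^j}
=-2h^2+2\kappa h-\frac{\kappa^2+1}{8}-\frac{\kappa^3+3\kappa}{2^7h}-\frac{5\kappa^4+34\kappa^2+9}{2^{12}h^2}-\cdots
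\end{equation}
of Ince and Goldstein (see \cite[\S2.33]{MS} or \cite[Eq.~28.8.1]{DLMF}). The same numbers govern the eigenvalues $M_0(k)<M_1(k)<\cdots$ of the modified Mathieu operator $-\d^2/\d x^2+k^2\sinh^2x$ in $L^2(\mathbb R)$, which describes the periodic Toda chain with two particles:
\begin{equation}\label{Toda}
M_n(k)\sim\kappa k+\sum_{j=0}^\infty(-1)^j\frac{m_j}{k^j}
\end{equation}
as $k\to+\infty$. Recurrences for the $m_j$ are given in \cite{FP}, and rigorous error estimates in \cite{OO}. The tabulated $m_j$ are positive, and the formal analysis of late terms by Stone and Reeve \cite{SR} predicts that this persists. The potential grows exponentially, so the theorems quoted above do not apply.

\begin{problem}\label{P2}
Are all the $m_j$ positive, and can $M_n(k)$ be recovered from them for every $k>0$?
\end{problem}

We have not found an answer to this question in the literature either.

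\begin{theorem}\label{T2}
For every $n\ge0$, the $m_j$ are the moments of a positive measure on $[0,\infty)$ with infinite support. In particular, they are all positive. For every $k>0$, the error on truncating the sum in \eqref{Toda} has the sign of the first omitted term and a smaller modulus, and the series is both Pad\'e and Borel summable to $M_n(k)$.
\end{theorem}

We label each eigenvalue by the number of zeros of its eigenfunction in a complex region. This idea is due to Loeffel and Martin \cite{LM}, and for \eqref{H} our region is a direct analogue of theirs. For Mathieu's equation we need a region with an additional side, and two auxiliary contours. A count of zeros does not by itself prevent an eigenvalue from escaping to infinity. We exclude this by a general argument with subharmonic functions.

Section \ref{S2} contains the main results, of which Theorems \ref{T1} and \ref{T2} are special cases. They are proved in Sections \ref{S3}--\ref{S5}, and Section \ref{S6} describes what remains open. Two appendices treat the formal series and the recessive solutions.

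\section{Main results}\label{S2}

Let $\HH$ be the open upper half-plane and $D=\HH\cup(0,\infty)$. By the cut plane we mean $\mathbb C\setminus(-\infty,0]$. Let $\cP$ be the class of functions that are holomorphic in the cut plane, are real on $(0,\infty)$, and map $\HH$ into $\HH$. We begin with the continuation theorem.

\begin{theorem}\label{thmC}
Let $E_0(z),E_1(z),\ldots$ be real functions of $z>0$, and let $\cS$ be a closed subset of $D\times\mathbb C$ with the following properties.
\begin{enumerate}
\item[(i)] If $(z,E)\in\cS$ and $z\in\HH$, then $E\in\HH$, and near $(z,E)$ the set $\cS$ is the zero set of a holomorphic function.
\item[(ii)] The points of $\cS$ with $z>0$ are the points $(z,E_n(z))$. Near each of them, $\cS$ is the part over $D$ of the graph of a holomorphic function of $z$.
\item[(iii)] There is a locally constant function $\cN$ on $\cS$ such that $\cN(z,E_n(z))=n$ for $z>0$.
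\end{enumerate}
Then every $E_n$ extends to a function in $\cP$.
\end{theorem}

We write $[L/N]$ for the Pad\'e approximant whose numerator and denominator have degrees at most $L$ and $N$, and put
\[
\chi(z)=\begin{cases}1&\text{if }|\arg z|\le\frac\pi2,\\ |\csc(\arg z)|&\text{if }\frac\pi2<|\arg z|<\pi.\end{cases}
\]
The next theorem does not require the perturbation in \eqref{H} to be homogeneous.

\begin{theorem}\label{thmH}
Let $\nu\ge 0$, and let $W(r)=\sum_i b_ir^{p_i}$ be a finite sum with $b_i>0$, whose least exponent $q$ and greatest exponent $p$ satisfy $0<q\le p\le2q+2$. Then every $E_n$ extends to a function in $\cP$, and \eqref{RS} is of Stieltjes type. For $N\ge1$ and $\lambda$ in the cut plane,
\[
E_n(\lambda)=\sum_{j=0}^{N-1}e_j\lambda^j+R_N(\lambda),\qquad |R_N(\lambda)|\le|e_N|\,|\lambda|^N\chi(\lambda),
\]
and $0<R_N(\lambda)/(e_N\lambda^N)<1$ if $\lambda>0$. The sequences $[N/N]$ and $[N+1/N]$ converge locally uniformly in the cut plane, and for $\lambda>0$ they bound $E_n(\lambda)$ from below and from above, respectively. If $p\le2$, both limits are $E_n$. If $p>2$, neither limit is the function $E_n$.
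\end{theorem}

\begin{theorem}\label{thmM}
Every $M_n$ extends to a function in $\cP$. There is a positive measure $\rho$ on $[0,\infty)$, with infinite support, such that
\begin{equation}\label{Mrep}
M_n(k)=\kappa k+\int\frac{\d\rho(s)}{1+s/k},\qquad m_j=\int s^j\,\d\rho(s).
\end{equation}
For $N\ge0$ and $k$ in the cut plane,
\[
M_n(k)=\kappa k+\sum_{j=0}^{N-1}(-1)^j\frac{m_j}{k^j}+R_N(k),\qquad|R_N(k)|\le\frac{m_N}{|k|^N}\chi(k),
\]
and $0<(-k)^NR_N(k)/m_N<1$ if $k>0$. The approximants $[N/N]$ and $[N+1/N]$ of the power series of $zM_n(1/z)$ converge to this function locally uniformly in the cut plane. The series \eqref{Toda} is Borel summable to $M_n(k)$ for $\Re k>0$.
\end{theorem}

\paragraph{\textbf{Remark.}} The integral representations show that $E_n'(\lambda)$ and $M_n'(k)$ are completely monotonic. In particular, all levels are concave functions of $\lambda$ and $k$. The variational principle gives concavity of $E_n(\lambda)$ only for $n=0$.

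\section{Proof of Theorem \ref{thmC}}\label{S3}

We use two classical results (see \cite{Ransford}). If the coefficients of a monic polynomial are holomorphic in $z$, then the logarithm of the largest modulus of its roots is subharmonic or identically $-\infty$ (Vesentini). A continuous function that is holomorphic wherever it does not vanish is holomorphic (Rad\'o). The way we use them is close to Aupetit's scarcity theorem \cite{Aupetit}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix $n$, and let $\Sigma$ be the open and closed subset of $\cS$ on which $\cN=n$. For $z\in\HH$, let $\Sigma_z=\{E:(z,E)\in\Sigma\}$. By (i), this is a closed analytic subset of $\mathbb C$ contained in $\HH$, so it has no finite accumulation point. To $E\in\Sigma_z$ we attach $\mu=1/(E+\im)$, which satisfies $|\mu|<1$ and $\Im\mu<0$. Put
\[
\Delta(z)=\sup|\mu\mu'(\mu-\mu')|\le2,
\]
where the supremum is over all pairs of points of $\Sigma_z$, and $\Delta(z)=0$ if $\Sigma_z$ is empty.

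Let $0<\epsilon<1$. We claim that $U=\log\max(\Delta,\epsilon)$ is subharmonic in $\HH$. Given $z_0\in\HH$, choose $R>2/\epsilon$ so that the circle $|E+\im|=R$ misses $\Sigma_{z_0}$. Since $\Sigma$ is closed, (i) and the Weierstrass preparation theorem show that, for $z$ near $z_0$, the points of $\Sigma_z$ inside this circle are the roots of a monic polynomial with holomorphic coefficients. The numbers $\mu\mu'(\mu-\mu')$ formed from these points are the roots of another such polynomial. Every other pair contributes at most $2/R<\epsilon$. The claim now follows from Vesentini's theorem.

Next let $z_0>0$ and let $R$ be arbitrary. By (ii), (iii) and the closedness of $\Sigma$, at most one point of $\Sigma_z$ satisfies $|E+\im|\le R$ when $z$ is close to $z_0$. Hence $\Delta(z)\to0$ as $z\to z_0$. The maximum principle for bounded subharmonic functions gives
\[
U(z)\le\log2+\left(1-\frac{\arg z}{\pi}\right)\log\epsilon .
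\]
Letting $\epsilon\to0$, we obtain $\Delta\equiv0$. Thus each $\Sigma_z$ has at most one point.

Let $\mu(z)$ be the number attached to this point, and let $\mu(z)=0$ if $\Sigma_z$ is empty. Where $\mu(z)\ne0$, the Weierstrass polynomial has only one distinct root, so $\mu$ is holomorphic there. At the remaining points $\mu$ is continuous, because $\Sigma$ is closed. By Rad\'o's theorem, $\mu$ is holomorphic in $\HH$. We have $\Im\mu\le0$, with strict inequality near the positive axis by (ii). Therefore $\Im\mu<0$ throughout $\HH$, and no $\Sigma_z$ is empty. Consequently $\Sigma$ is the graph of a continuation of $E_n$ that maps $\HH$ holomorphically into $\HH$. Schwarz reflection completes the proof.
\end{proof}

We also record how membership of $\cP$ will be used.

\begin{lemma}\label{lemS}
Suppose that $f\in\cP$ and $f(z)\sim\sum_{j\ge0}f_jz^j$ as $z\to0+$. Then there is a positive measure $\rho$ on $[0,\infty)$ such that, for all $N\ge1$ and $z$ in the cut plane,
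\begin{equation}\label{rem}
f_N=(-1)^{N-1}\int s^{N-1}\,\d\rho(s),\qquad
f(z)-\sum_{j=0}^{N-1}f_jz^j=(-1)^{N-1}z^N\int\frac{s^{N-1}}{1+sz}\,\d\rho(s).
\end{equation}
\end{lemma}

\begin{proof}
A function in $\cP$ is increasing on $(0,\infty)$. If it is non-negative there, it has the form
\begin{equation}\label{CBF}
a+bz+\int_{(0,\infty)}\frac{z}{z+t}\,\d\sigma(t),\qquad a,b\ge0,
\end{equation}
with a positive measure $\sigma$ \cite[Theorem 6.2]{SSV}. Apply this to $f-f_0$, for which $a=0$, and put $s=1/t$. This gives the second formula in \eqref{rem} for $N=1$, with $\rho(\{0\})=b$. If that formula holds for some $N$, divide it by $z^N$ and let $z\to0+$. Monotone convergence yields the formula for $f_N$, and subtracting $f_Nz^N$ gives the second formula for $N+1$.
\end{proof}

The remainder in \eqref{rem} is estimated in the usual way, as for example in \cite[\S3]{Nemes}. Since $|1+sz|\ge1/\chi(z)$, its modulus is at most $|f_N||z|^N\chi(z)$. If $z>0$ and $\rho$ has infinite support, its ratio to $f_Nz^N$ lies in $(0,1)$.

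When $\rho$ has infinite support, we also have the theorem of Stieltjes (see \cite[Ch.~5]{BGM} and \cite{Simon98}). The approximants $[N/N]$ and $[N+1/N]$ converge locally uniformly in the cut plane, and $[N/N]\le f\le[N+1/N]$ on $(0,\infty)$. If $\rho$ is the only measure on $[0,\infty)$ with its moments, both limits equal $f$. Otherwise both limits are meromorphic in $\mathbb C\setminus\{0\}$. By Carleman's criterion, the first case occurs if $\sum|f_j|^{-1/(2j)}=\infty$.

\section{Proof of Theorem \ref{thmH}}\label{S4}

After rescaling $\lambda$, we may assume that $r^p$ has coefficient $1$ in $W$. Writing an eigenfunction as $r^{1/2}y(t)$ with $r=\e^t$, we obtain
\begin{equation}\label{ode}
y''=Qy,\qquad Q(t)=\nu^2-2\e^t-E\e^{2t}+\lambda\sum_ib_i\e^{(p_i+2)t}.
\end{equation}
All solutions are entire in $t$. The regular solution is $y=\e^{\nu t}v$, where
\begin{equation}\label{volt}
v(t)=1+\int_0^\infty\frac{1-\e^{-2\nu\tau}}{2\nu}\left(Q(t-\tau)-\nu^2\right)v(t-\tau)\,\d\tau .
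\end{equation}
The fraction is at most $\tau$, and is read as $\tau$ if $\nu=0$. Iteration shows that $y$ is entire in $(t,\lambda,E)$, and that $v\to1$ and $v'\to0$ as $\Re t\to-\infty$, locally uniformly in $(\lambda,E)$.

Let $\lambda\in D$ and $\phi=\arg\lambda\in[0,\pi)$. In the variable $\zeta=\frac2{p+2}\lambda^{1/2}\e^{(p+2)t/2}$, equation \eqref{ode} takes the form \eqref{model} of Appendix \ref{AppB}, with
\begin{equation}\label{eps}
\varepsilon=\sum_{p_i<p}b_i\e^{(p_i-p)t}+\frac{\nu^2\e^{-2t}-2\e^{-t}-E}{\lambda\e^{pt}}.
\end{equation}
Let $\psi$ be the recessive solution provided by Lemma \ref{lemB}, and let $\cS$ be the set of $(\lambda,E)\in D\times\mathbb C$ for which $y$ is a multiple of $\psi$. Near any point of $D\times\mathbb C$, this is the zero set of the Wronskian of $y$ and $\psi$, which is holomorphic in $(\lambda,E)$. In particular, $\cS$ is closed.

For $\lambda>0$, the points of $\cS$ are $(\lambda,E_n(\lambda))$. At such a point the $E$-derivative of the Wronskian is a non-zero multiple of $\int_{\mathbb R}\e^{2t}y^2\,\d t>0$, so condition (ii) of Theorem \ref{thmC} holds. The next two lemmas supply (i) and (iii). We put $\beta=\phi/(q+2)$.

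\begin{lemma}\label{lem41}
Let $(\lambda,E)\in\cS$ and $\phi>0$. Then $\Im E>0$. Moreover, $\Im(y'\bar y)<0$ on the line $\Im t=0$, and $\Im(y'\bar y)>0$ on the line $\Im t=-\beta$.
\end{lemma}

\begin{proof}
Since $q\le p_i\le2q+2$, the angles $\phi_i=\phi-(p_i+2)\beta$ lie in $[-\phi,0]$. Hence $|\arg\zeta|\le\phi/2<\pi/2$ in the strip $-\beta\le\Im t\le0$. On each of the two lines, $J=\Im(y'\bar y)$ therefore tends to zero at both ends. As a function of $\tau=\Re t$, it satisfies $J'=|y|^2\Im Q$.

On the real line, $\e^{-2\tau}\Im Q=W(\e^\tau)\Im\lambda-\Im E$ is strictly increasing. It must change sign, because $\int J'\,\d\tau=0$. Thus $\Im E>0$, and $J$ first decreases and then increases, so that $J<0$. On the lower line,
\[
\e^{-2\tau}\Im Q=2\e^{-\tau}\sin\beta-\Im\left(E\e^{-2\im\beta}\right)+|\lambda|\sum_ib_i\e^{p_i\tau}\sin\phi_i
\]
is strictly decreasing, and the same reasoning gives $J>0$.
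\end{proof}

\begin{lemma}\label{lem42}
The number $\cN$ of zeros of $y$ in the closed strip $-\beta\le\Im t\le0$ is finite and locally constant on $\cS$, and $\cN(\lambda,E_n(\lambda))=n$ for $\lambda>0$.
\end{lemma}

\begin{proof}
By \eqref{volt} and Lemma \ref{lemB}, the strip contains no zeros with $|\Re t|$ large, locally uniformly on $\cS$. If $\phi>0$, there are no zeros on its edges by Lemma \ref{lem41}, and Rouch\'e's theorem shows that $\cN$ is locally constant.

At $(\lambda_0,E_n(\lambda_0))$ with $\lambda_0>0$, the strip is the real line, on which $y$ has exactly $n$ simple zeros by Sturm's theorem. At a nearby point of $\cS$, these continue to $n$ zeros, and no other zero can lie in the strip. If $\phi=0$, the $n$ zeros are real. If $\phi>0$, let $t_0$ be one of them. We have $y'/y=(t-t_0)^{-1}+\O(1)$ uniformly in a fixed neighbourhood of $t_0$. Taking $t=\Re t_0$ and $t=\Re t_0-\im\beta$ in Lemma \ref{lem41}, we find
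\[
\frac1{\Im t_0}+\O(1)<0,\qquad\frac1{\Im t_0+\beta}+\O(1)>0 .
\]
Both denominators tend to zero as $\lambda\to\lambda_0$. Hence $-\beta<\Im t_0<0$, and $\cN=n$.
\end{proof}

The failure of Pad\'e summability for $p>2$ will come from a lower bound for $\Im E$. Below, $C$ denotes positive constants that depend only on $\nu$ and $W$.

\begin{lemma}\label{lem43}
If $(\lambda,E)\in\cS$, $|\lambda|\le1$ and $\frac\pi2\le\phi<\pi$, then
\[
\Im E\ge\exp\left(-C(1+|E|)^{1/2+1/p}|\lambda|^{-1/p}\right).
\]
\end{lemma}

\begin{proof}
Put
\[
A=1+|E|,\qquad R=\e^T=K(A/|\lambda|)^{1/p},\qquad L=|\lambda|^{1/2}R^{(p+2)/2}=K^{p/2}A^{1/2}R .
\]
By \eqref{eps}, we can fix $K\ge4$, depending only on $\nu$ and $W$, so that $|\varepsilon|\le\frac18$ and $|\zeta|\ge8$ whenever $|\e^t|\ge R/2$. Normalise $y$ by $y(T)=1$. Lemma \ref{lemB} gives $y'(T)=-L\e^{\im\phi/2}(1-w)$ with $|w|\le\frac14$. Since $L\ge R\ge4$, we have $|y'(T)|\le2L$ and
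\begin{equation}\label{flux}
1\le-\Im y'(T)=\int_{-\infty}^T\e^{2t}\left(\Im E-W(\e^t)\Im\lambda\right)|y|^2\,\d t\le L^2\,\Im E\,\sup_{t\le T}|y(t)|^2 .
\end{equation}

For $t\le T$ we have $|Q-\nu^2|\le CL^2\e^{t-T}$. With $\eta=1+L\e^{(t-T)/2}$, the function $X=\eta^2|y|^2+|y'|^2$ therefore satisfies $|X'|\le C\eta X$. Choose $T_0=T-2\log L-C$ so that $|Q-\nu^2|\le\frac13\e^{t-T_0}$ for $t\le T$. Gronwall's inequality gives $|y|\le\e^{CL}$ on $[T_0,T]$. For $t\le T_0$, equation \eqref{volt} gives $|v-1|\le\frac12$, and so $|y(t)|\le3|y(T_0)|$. Now \eqref{flux} yields $\Im E\ge\e^{-CL}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
By Theorem \ref{thmC} and Lemmas \ref{lem41} and \ref{lem42}, $E_n\in\cP$. In view of \eqref{RS}, Lemma \ref{lemS} applies and provides a finite measure $\rho$. For almost every $x>0$ the limit
\[
G(x)=\lim_{\epsilon\to0+}\left(E_n\left(-\frac1{x+\im\epsilon}\right)-e_0\right)=\lim_{\epsilon\to0+}\int\frac{\d\rho(s)}{s-x-\im\epsilon}
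\]
exists and is finite, and $\Im G(x)=\pi\rho'(x)$, where $\rho'$ is the density of the absolutely continuous part of $\rho$. From Lemma \ref{lem43}, with $C$ now depending on $n$ as well,
\begin{equation}\label{dens}
\log\frac1{\rho'(x)}\le C(1+|G(x)|)^{1/2+1/p}x^{1/p}\qquad\text{for almost every }x\ge1 .
\end{equation}
Thus $\rho$ has infinite support. This proves the Stieltjes property, the remainder estimates and the convergence of the approximants. It remains to identify the limits.

If $p\le2$, the bound $|e_j|\le C^jj^{pj}$ of Appendix \ref{AppA} verifies Carleman's criterion, and both limits equal $E_n$.

Let $p>2$. Kolmogorov's inequality for the Cauchy transform of a finite measure says that the set where $|G|>\tau$ has Lebesgue measure at most $C/\tau$. As $\frac12+\frac1p<1$, the function $|G|^{1/2+1/p}$ is integrable over the set where $|G|>1$. Also, $x^{1/p-3/2}$ is bounded and integrable on $[1,\infty)$. Hence \eqref{dens} implies
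\[
\int_1^\infty x^{-3/2}\log^+\frac1{\rho'(x)}\,\d x<\infty .
\]
By Krein's criterion, in the form due to Pedersen \cite{Pedersen}, a measure on $[0,\infty)$ with finite moments and this property shares its moments with another measure on $[0,\infty)$. The two limits are therefore meromorphic in $\mathbb C\setminus\{0\}$, and real on the negative axis away from their poles. Since $\Im G>0$ almost everywhere on $[1,\infty)$, neither of them is $E_n$.
\end{proof}

\section{Proof of Theorem \ref{thmM}}\label{S5}

Let $k\in D$ and $\phi=\arg k$. In the variable $\zeta=\frac12k\e^x$, the equation
\[
u''=Qu,\qquad Q(x)=k^2\sinh^2x-E,
\]
takes the form \eqref{model} with $\varepsilon=-(E+\frac12k^2)\zeta^{-2}+\frac1{16}k^4\zeta^{-4}$. Let $u$ be the recessive solution, continued to an entire function of $x$. By Lemma \ref{lemB},
\begin{equation}\label{uasy}
u'/u\sim-\tfrac12k\e^x\qquad\text{as }\Re x\to+\infty,\quad-\tfrac\pi2\le\phi+\Im x\le\pi .
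\end{equation}
We call $(k,E)$ a \emph{spectral point} if $u(0)u'(0)=0$. For $k>0$ this means that $E=M_n(k)$ for some $n$. For $\phi>\frac\pi2$, the function $u$ grows along the real axis, so we must work on complex paths. Our tool is Hille's Green transform \cite{Hille}: if a path $\Gamma$ runs from $x_0$ to $+\infty+\im\gamma$ with $|\phi+\gamma|<\frac\pi2$, then
\begin{equation}\label{green}
-u'(x_0)\overline{u(x_0)}=\int_\Gamma|u'|^2\,\d\bar x+Q|u|^2\,\d x .
\end{equation}
On the imaginary axis we put $v(y)=u(-\im y)$, so that $v''=(k^2\sin^2y+E)v$. At a spectral point, the function $\Phi(y)=\Im(v'\bar v)=-\Re(u'\bar u)(-\im y)$ satisfies
\begin{equation}\label{Phi}
\Phi(0)=0,\qquad\Phi'(y)=|v|^2\,\Im\left(k^2\sin^2y+E\right).
\end{equation}
For $0\le c<1$, let $y_c\in(\frac\pi2,\pi]$ be defined by $\sin^2y_c=c$.

\begin{lemma}\label{lem51}
Suppose that $\frac\pi2<\phi<\pi$, $0\le c<1$, and that $E+ck^2$ is real and non-positive. Then $\Phi(y_c)>0$.
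\end{lemma}

\begin{proof}
The map $\xi=\sinh^2x$ takes the half-strip $\Re x>0$, $-\pi<\Im x<-\frac\pi2$ conformally onto $\HH$. There $\d\xi=2\sqrt\xi\sqrt{1+\xi}\,\d x$, with principal square roots. Let $\alpha=2\pi-2\phi\in(0,\pi)$, and let $\Gamma$ be the preimage of the ray $\xi=-c+\tau\e^{\im\alpha}$, $\tau>0$. It runs from $-\im y_c$ to $+\infty-\im\phi$, and on it
\[
Q=|k|^2\tau-(E+ck^2)>0 .
\]
Along the ray, $\alpha\le\arg\xi<\pi$ and $0<\arg(1+\xi)<\alpha$. Hence
\[
\arg\d x=\alpha-\tfrac12\arg\xi-\tfrac12\arg(1+\xi)\in\left(\tfrac{\alpha-\pi}2,\tfrac\alpha2\right),
\]
and $\Re\,\d x>0$ on $\Gamma$. The real part of \eqref{green} gives the assertion.
\end{proof}

\begin{lemma}\label{lem52}
Let $(k,E)$ be a spectral point with $\phi>0$. Then $E$ is not real. If $\phi<\frac\pi2$, then $\Im E>0$.
\end{lemma}

\begin{proof}
If $\phi<\frac\pi2$, we take $\Gamma=[0,\infty)$ in \eqref{green} and obtain $\Im E\int|u|^2=\Im (k^2)\int|u|^2\sinh^2x>0$. If $\phi=\frac\pi2$ and $E$ is real, then $u$ is a constant multiple of a real function on the real axis, contrary to \eqref{uasy}.

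Let $\frac\pi2<\phi<\pi$, so that $\Im (k^2)<0$, and suppose that $E$ is real. Then $\Phi(\pi)<0$ by \eqref{Phi}, so Lemma \ref{lem51} with $c=0$ forces $E>0$. Consider the curve
\[
\Gamma:\quad x=t-\im y,\qquad\cosh2t=\frac{2y}{\sin2y},\qquad t>0,\quad0<y<\tfrac\pi2 ,
\]
which runs from $0$ to $+\infty-\frac\pi2\im$ with $y$ increasing. The function $\sinh2x-2x$ is real on $\Gamma$, and its derivative $4\sinh^2x$ does not vanish there. Since $\Gamma$ leaves the origin in the direction $\e^{-\pi\im/3}$, it follows that $\sinh^2x\,\d x$ is real and negative on $\Gamma$. The imaginary part of \eqref{green} reads
\[
0=\int_\Gamma\left(|u'|^2+E|u|^2\right)\d y+\Im (k^2)\int_\Gamma|u|^2\sinh^2x\,\d x .
\]
Both terms are positive, which is a contradiction.
\end{proof}

We now put $\beta=\min(2\phi,\pi)$ and consider the half-strip
\[
\Pi=\{x:\Re x\ge0,\ -\beta\le\Im x\le0\}.
\]

\begin{lemma}\label{lem53}
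Let $(k,E)$ be a spectral point with $\phi>0$ and $\Im E>0$. Then $\Im(u'\bar u)<0$ for $x>0$, and $\Im(u'\bar u)>0$ on the lower edge of $\Pi$. Moreover, $u(-\im y)\ne0$ for $0<y\le\pi$.
\end{lemma}

\begin{proof}
On a horizontal line, $J=\Im(u'\bar u)$ has derivative $|u|^2\Im Q$. On the real axis, $J(0)=0$. If $\phi\ge\frac\pi2$, then $\Im Q<0$ there. If $\phi<\frac\pi2$, then $\Im Q$ is strictly increasing for $x>0$ and $J(+\infty)=0$. In both cases $J<0$ for $x>0$.

On the lower edge, write $x=t-\im\beta$ with $t\ge0$. If $\phi\ge\frac\pi2$, then $\Im Q=\Im (k^2)\sinh^2t-\Im E<0$. If $\phi<\frac\pi2$, then
\[
\Im Q=\tfrac14|k|^2\left(\e^{-2t}\sin6\phi-(2+\e^{2t})\sin2\phi\right)-\Im E<0,
\]
because $\sin6\phi\le3\sin2\phi$. Thus $J$ decreases along this edge. Since $-\frac\pi2\le\phi-\beta<0$, \eqref{uasy} shows that $J>0$ for large $t$. Hence $J>0$ for all $t\ge0$.

It remains to treat the imaginary axis. If $\phi\le\frac\pi2$, then $\Phi>0$ on $(0,\pi]$ by \eqref{Phi}, and so $v\ne0$ there. Let $\phi>\frac\pi2$, and suppose that $v(Y)=0$ with $0<Y\le\pi$. Integration by parts gives
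\[
\int_0^Y\left(|v'|^2+(k^2\sin^2y+E)|v|^2\right)\d y=0 .
\]
Therefore $E+ck^2$ is real and negative, where $c\in(0,1)$ is the mean of $\sin^2y$ over $(0,Y)$ with weight $|v|^2$. By \eqref{Phi}, $\Phi'=\Im (k^2)(\sin^2y-c)|v|^2$. So $\Phi$ increases on $[0,\pi-y_c]$, decreases on $[\pi-y_c,y_c]$ and increases on $[y_c,\pi]$. As $\Phi(0)=0$, and $\Phi(y_c)>0$ by Lemma \ref{lem51}, we get $\Phi>0$ on $(0,\pi]$. This contradicts $\Phi(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
Let $\cS$ be the set of spectral points with $\phi=0$ or $\Im E>0$. It is closed by Lemma \ref{lem52}, and it satisfies condition (i) of Theorem \ref{thmC}. At a point $(k,M_n(k))$ with $k>0$, we may take $u$ real, and
\[
u(0)\,\partial_Eu'(0)-u'(0)\,\partial_Eu(0)=\int_0^\infty u^2\,\d x\ne0 .
\]
Thus $u(0)u'(0)$ has a simple zero in $E$. Together with the last assertion of Lemma \ref{lem52}, this gives (ii).

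Let $\cN$ be twice the number of zeros of $u$ in $\Pi\setminus\{0\}$, increased by $1$ if $u(0)=0$. By Sturm's theorem, $\cN(k,M_n(k))=n$ for $k>0$. Since $u(0)$ and $u'(0)$ do not both vanish, the parity of $u$ is locally constant on $\cS$, and no zero can approach the origin. Since $-\frac\pi2\le\phi+\Im x<\pi$ in $\Pi$, Lemma \ref{lemB} excludes zeros with $\Re x$ large, locally uniformly on $\cS$. Lemma \ref{lem53} excludes zeros on the rest of the boundary when $\phi>0$, and gives the same signs on the horizontal edges as Lemma \ref{lem41}. The proof of Lemma \ref{lem42} therefore applies, and $\cN$ is locally constant. By Theorem \ref{thmC}, $M_n\in\cP$.

The min--max principle, with compactly supported trial functions, shows that $M_n(k)\to0$ as $k\to0+$. On the other hand, $\sinh^2x\ge\frac13x^4$ and scaling show that $k^{-2/3}M_n(k)$ is bounded below by a positive constant. Hence $M_n$ is not a rational function. Being positive, it has the form \eqref{CBF}, so
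\[
f(z)=zM_n(1/z)=az+b+\int\frac z{1+tz}\,\d\sigma(t)
\]
belongs to $\cP$. Lemma \ref{lemS} and \eqref{Toda} now give \eqref{Mrep} and the remainder estimates. The support of $\rho$ is infinite because $f$ is not rational.

By Appendix \ref{AppA}, $m_j\le C^{j+1}j!$. Carleman's criterion then gives the statement on Pad\'e approximants. The same bound shows that the Borel transform $\sum(-1)^jm_j\tau^j/j!$ equals $\int\e^{-s\tau}\d\rho(s)$ near $\tau=0$. This function is holomorphic and bounded for $\Re\tau>0$, and
\[
k\int_0^\infty\e^{-k\tau}\int\e^{-s\tau}\,\d\rho(s)\,\d\tau=M_n(k)-\kappa k
\]
for $\Re k>0$, by \eqref{Mrep}.
\end{proof}

\section{Discussion}\label{S6}

Theorems \ref{thmH} and \ref{thmM} answer Problems \ref{P1} and \ref{P2}. In particular, the perturbation coefficients alone yield convergent upper and lower bounds for every level of the Cornell potential and of the modified Mathieu operator, at every positive value of the coupling.

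The condition $p\le2q+2$ in Theorem \ref{thmH} is automatic for a single power. It was used only to find one line on which all terms of $W$ contribute with the same sign. We do not know whether it can be removed.

Three related questions are not settled here. The Zeeman problem in three dimensions does not separate, so we have no count of zeros with which to verify condition (iii) of Theorem \ref{thmC}. For the Dirac equation of \cite{VH}, the scalar perturbation is not of one sign, and the proof of Lemma \ref{lem41} does not carry over. For the large-parameter expansion of the prolate spheroidal eigenvalues, the equation has a singular point at $x=-\frac\pi2\im$, which meets the vertical side of the half-strip $\Pi$.

\appendix

\section{}\label{AppA}

Here we justify \eqref{RS} and \eqref{Toda} and bound their coefficients. Let $f_0$ be an isolated simple eigenvalue of a self-adjoint operator $A_0$, with normalised eigenvector $\varphi$, projection $P$ and reduced resolvent $S$. Put $S^{(0)}=-P$, and $S^{(l)}=S^l$ for $l\ge1$. By Kato's formula \cite[Ch.~II, \S2.2]{Kato}, the $j$th coefficient of the formal eigenvalue of $A_0+zB$ is a linear combination, with coefficients of modulus at most $1$, of at most $4^j$ terms
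\begin{equation}\label{kato}
\langle\varphi,BS^{(l_1)}BS^{(l_2)}\cdots BS^{(l_{j-1})}B\varphi\rangle,\qquad l_1+\cdots+l_{j-1}=j-1 .
\end{equation}

First take $A_0=H(0)$ and $B=W$. We use exponential weights as in \cite{AHS}. By the Combes--Thomas argument \cite{CT}, there is $\delta_0>0$ such that $\e^{\delta_0r}\varphi\in L^2$, and such that $P$ and $S$ are bounded on $L^2(\e^{2\delta r}\d r)$ uniformly for $0\le\delta\le\delta_0$. Multiplication by $W$ has norm at most $Cj^p$ if $\delta$ is lowered by $\delta_0/j$. Hence \eqref{kato} gives $|e_j|\le C^jj^{pj}$.

The coefficients of the formal eigenvector lie in the domains of both $H(0)$ and $W$. Truncating it, we see that $H(\lambda)$ has an eigenvalue within $\O(\lambda^N)$ of $\sum_{j<N}e_j\lambda^j$. This holds for every level, and $E_m(\lambda)\ge E_m(0)$ for all $m$. It follows that $E_m(\lambda)\to E_m(0)$ for all $m$, so the eigenvalue in question is $E_n(\lambda)$. This proves \eqref{RS}.

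Next take $A_0=-\d^2/\d y^2+y^2$ and $B=-(y\,\d/\d y)^2$, with formal eigenvalue $\sum f_jz^j$, $f_0=\kappa$. The substitution $y=\sqrt k\sinh x$ turns the modified Mathieu operator into $k(A_0+k^{-1}B)$, acting in $L^2((1+y^2/k)^{-1/2}\d y)$. The coefficients of the formal eigenvector are polynomials times $\e^{-y^2/2}$, and $M_m(k)\ge(2m+1)k$ because $\sinh^2x\ge x^2$. The preceding argument gives $M_n(k)\sim k\sum f_jk^{-j}$.

Similarly, $y=\sqrt{2h}\cos\theta$ turns Mathieu's equation into $2h(A_0-(2h)^{-1}B)v=(a+2h^2)v$. The resulting formal series is the classical expansion \eqref{Ince} \cite[\S2.33]{MS}. Thus $f_{j+1}=(-1)^jm_j$, which proves \eqref{Toda}.

In the basis of Hermite functions, $B$ shifts the index $i$ by at most $4$ and has entries $\O((i+1)^2)$, while $S$ is diagonal with entries $1/(2i-2n)$ for $i\ne n$. Each factor $BS^{(l)}$ in \eqref{kato} acts on the span of the Hermite functions of index at most $n+4j$, where its norm is at most $Cj$. Therefore $|f_j|\le C^jj^j$, and $m_j\le C^{j+1}j!$ with a larger $C$.

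\section{}\label{AppB}

Here we construct the recessive solution of
\begin{equation}\label{model}
\frac{\d^2\psi}{\d\zeta^2}+\frac1\zeta\frac{\d\psi}{\d\zeta}=(1+\varepsilon(\zeta))\psi .
\end{equation}

\begin{lemma}\label{lemB}
Let $R_0\ge8$. Suppose that $\varepsilon$ is holomorphic for $|\zeta|>R_0$, $-\frac{3\pi}4<\arg\zeta<\frac{5\pi}4$, where it satisfies $|\varepsilon|\le\frac18$ and tends to $0$ as $|\zeta|\to\infty$. Then \eqref{model} has a solution $\psi$ with no zeros in the region $|\zeta|\ge2R_0$, $-\frac\pi2\le\arg\zeta\le\pi$, such that in this region
\[
\frac1\psi\frac{\d\psi}{\d\zeta}=-1+w,\qquad|w|\le\tfrac14,\qquad w\to0\ \text{ as }|\zeta|\to\infty .
\]
If $\varepsilon$ depends holomorphically on parameters, so does $\psi$, normalised by $\psi(2R_0)=1$.
\end{lemma}

In particular, $\psi$ and its derivative decay exponentially in closed subsectors of $|\arg\zeta|<\frac\pi2$. The Wronskian of two solutions is a constant multiple of $1/\zeta$, so this property determines $\psi$ up to a constant factor.

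\begin{proof}
Let $\Omega$ be the set of points at distance greater than $R_0$ from the ray $-\e^{\pi\im/4}[0,\infty)$. It is simply connected, contains the stated region, and is mapped into itself by translations in the direction $\e^{\pi\im/4}$. The equation for $w$ is $w'-2w=F[w]$, where $F[w]=\varepsilon-w^2+(1-w)/\zeta$. It is satisfied by any bounded holomorphic solution of
\[
w(\zeta)=-\int_0^{\infty\e^{\pi\im/4}}\e^{-2\tau}F[w](\zeta+\tau)\,\d\tau .
\]
For holomorphic functions on $\Omega$ with $|w|\le\frac14$, we have $|F[w]|\le\frac{11}{32}$, and $F$ has Lipschitz constant at most $\frac58$. Since $\int|\e^{-2\tau}||\d\tau|=1/\sqrt2$ and $\frac{11}{32\sqrt2}<\frac14$, the right-hand side is a contraction of this set of functions into itself. Its fixed point is a uniform limit of iterates, and hence is holomorphic in the parameters.

The sector $-\frac\pi2\le\arg\zeta\le\pi$ is also mapped into itself by these translations, and $|\zeta+\tau|\ge|\zeta|/\sqrt2$ in it. The integral equation therefore gives $\limsup|w|\le\frac1{4\sqrt2}\limsup|w|$ as $|\zeta|\to\infty$ in this sector, so $w\to0$. Finally, put $\psi=\exp\int_{2R_0}^\zeta(w-1)$.
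\end{proof}

\end{document}
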